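\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmN}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}

\title{The possible cohomology tables of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

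\begin{abstract}
Nagy proved that the geometric genera supported by a rational homology sphere resolution graph form an interval. We prove a simultaneous version: every singularity reaches the generic analytic structure in finitely many steps, and at each step the numbers $h^1(\cO_Z(-D))$, for all cycles $Z$ and all $D$ positive along $Z$, drop by at most one. For an arbitrary link the optimal bound is $\max\{1,\lceil g/2\rceil\}$, where $g$ is the largest genus of an exceptional curve. For every link, each value of the Hilbert function and the delta invariant of a curve of given embedded type range over intervals. Finally, the interval property fails for Gorenstein structures, even within a parity class: we list their geometric genera on the Brieskorn spheres $\Sigma(2,5,n)$, $n>10$.
\end{abstract}

\maketitle

\section{Introduction}

A resolution graph $\cT$ determines the link of a normal surface singularity, but it usually supports many analytic structures, and the geometric genus $p_g$ varies with the structure. For rational homology sphere links the smallest value was computed by Nagy and N\'emethi \cite{NN1}. The largest value is much less accessible, see \cite{NO}. Nagy showed that nothing is missing in between.

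\begin{thmN}[\cite{Na}]
Let $\cT$ have a rational homology sphere link. As the analytic structure varies, the values of $p_g$ form an interval. The same holds for $h^1(\cO_Z(l'))$, if the coefficients of the Chern class $l'$ are negative on the support of the cycle $Z$.
\end{thmN}

This controls one cohomology number at a time. Many invariants, such as the Hilbert function or the dimension of the image of an Abel map, involve several of these numbers with different signs, and a deformation which lowers one of them by $1$ may lower another by much more. We show that all of them can be controlled together.

The graph $\cT$ may have cycles and curves $E_v$ of any genus. It may also carry arrows, which represent transversal discs $C_i$. Let $Z$ be an effective cycle and let $D=\sum D_vE_v+\sum a_iC_i$ have integer coefficients. For rational homology sphere links we allow $\sum D_vE_v$ to be any Chern class. We call $(Z,D)$ \emph{admissible} if $D_v>0$ whenever $E_v\subset |Z|$. This is Nagy's condition, with $D=-l'$. The \emph{table} of an analytic structure is the function
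\[ h(Z,D)=h^1(\cO_Z(-D)) \]
on the infinite set of admissible pairs. It is bounded below by the topological function
\[ q(Z,D)=\max_{0\le B\le Z}\{(D,B)-\chi(B)\}. \]

\begin{thmA}
Let $g$ be the largest genus of a vertex of $\cT$ and put $\sigma=\max\{1,\lceil g/2\rceil\}$. Every resolution $\tX$ with graph $\cT$ has a deformation with constant graph over a polydisc $T$, and a flag of coordinate subspaces $\{0\}=T_0\subset T_1\subset\dots\subset T_N=T$, with the following property. If $h_j$ is the table at a general point of $T_j$, then $h_N=q$ and
\[ 0\le h_{j-1}(Z,D)-h_j(Z,D)\le\sigma\qquad\text{for all $j$ and all admissible $(Z,D)$.} \]

The constant is optimal. If $g\ge3$ and a vertex of genus $g$ carries two arrows, then for a suitable $\tX$ no deformation, and no chain of irreducible analytic subsets of its base, achieves a smaller one.
\end{thmA}

If $g\le2$, in particular for rational homology sphere links, then $\sigma=1$. Reading off a single entry gives Nagy's theorem. More generally, every integer invariant which changes by at most one under such a step ranges over an interval, and the joint values of several such invariants form a connected set (Corollary \ref{cor:lip}). For invariants involving only two entries, no bound on the genus is needed.

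\begin{thmB}
Let $\cT$ be arbitrary and let $P,P'$ be admissible pairs. Then the values of $h(P)-h(P')$ form an interval. In particular, each of the following ranges over an interval:
\begin{enumerate}
\item the Hilbert function $\mathfrak h(l)=\dim H^0(\cO_{\tX})/H^0(\cO_{\tX}(-l))$, for any fixed cycle $l\ge0$;
\item the delta invariant of a reduced curve $C\subset X$, when the embedded resolution graph of $(X,C)$ is fixed;
\item the difference $h^1(\cO_Z)-h^1(\cO_{Z'})$, for any two effective cycles.
\end{enumerate}
\end{thmB}

One would also like an interval theorem for Gorenstein structures. Their geometric genus is not topological \cite{LMN}, but its parity is tied to the Rochlin invariant of the link \cite{ESV}. On an integral homology sphere, the most one can hope for is therefore an arithmetic progression with difference $2$. This is false.

\begin{thmC}
Let $n>10$ be prime to $10$ and put $M=\lfloor n/10\rfloor+\lfloor 3n/10\rfloor$. The geometric genera of the Gorenstein singularities with link $\Sigma(2,5,n)$ are exactly the numbers
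\[ M-2\Big\lfloor\frac{3s+1}{2}\Big\rfloor,\qquad 0\le s<\lfloor n/10\rfloor, \]
that is, $M,\ M-4,\ M-6,\ M-10,\ M-12,\dots$. For $n=21$ they are $8$ and $4$.
\end{thmC}

\begin{remark}
For rational homology sphere links and no arrows, the fact that $q$ is the generic table is \cite[Theorem A(b)]{NN1}. We reprove it on the way. The residue computation in Lemma \ref{lem:twist}(b) is of the kind used in \cite{NN1}, following Laufer \cite{La}. The iteration in Lemma \ref{lem:one}, which lowers an auxiliary cohomology number until the required one drops, follows the scheme of \cite{Na}. We do not determine the upper endpoints of the intervals, and we leave open whether Gorenstein values on a homology sphere can jump by more than $4$.
\end{remark}

Section 2 fixes the notation. Section 3 describes the deformations we use, and Section 4 contains the reduction lemma. Section 5 outlines the proofs. Theorems A, B and C are proved in Sections 6, 7 and 8.

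\section{Preliminaries}

\subsection{The resolution}
Let $\cT$ be a connected negative definite graph, possibly with arrows. A \emph{structure} on $\cT$ is the germ of a smooth surface $\tX$ along a simple normal crossing curve $E=\bigcup E_v$ with dual graph $\cT$. For each arrow it contains a disc $C_i$ transversal to the corresponding component at a smooth point of $E$, and these discs are disjoint. By \cite{Gr}, $\tX$ is a good resolution of a normal surface singularity $X$. A point of $E$ is \emph{ordinary} if it is not a node of $E$ and lies on no $C_i$.

\subsection{Topological invariants}
Let $L$ be the lattice of cycles, $L'$ its dual, $K$ the canonical class, and $\chi(Z)=-(Z,Z+K)/2$. If the link is a rational homology sphere, then ${\rm Pic}(\tX)$ is torsion free. For $D$ with exceptional part in $L'$ we then write $\cO(-D)$ for the natural line bundle, characterized by $\cO(-D)^{\otimes k}\cong\cO(-kD)$ whenever $kD$ is integral, see \cite{NN1}. In all cases
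\[ \chi(\cO_Z(-D))=\chi(Z)-(D,Z) \]
is independent of the structure.

\subsection{Families}
In a family of structures, the loci $\{h(Z,D)\ge r\}$ are analytic by Grauert's semicontinuity theorem. There are countably many admissible pairs. Hence on an irreducible base all entries take their minimal values outside a countable union of proper analytic subsets. The points where they do so are called \emph{general}.

\subsection{Some analytic invariants}

\begin{lemma}\label{lem:inv}
Up to additive constants independent of the structure, $h^1(\cO_Z)$ and $p_g$ are entries of the table, while $\mathfrak h(l)$ and the delta invariant of the image $C\subset X$ of $\bigcup C_i$ are differences of two entries.
\end{lemma}

\begin{proof}
Let $Z_0$ be the reduced cycle of $Z$. The map $H^0(\cO_Z)\to H^0(\cO_{Z_0})$ is onto, so $h^1(\cO_Z)=h(Z-Z_0,Z_0)+h^1(\cO_{Z_0})$. The last term is topological.

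Recall that $H^1(\tX,\mathcal L)=0$ if $\deg\mathcal L|_{E_v}\ge(K,E_v)$ for all $v$ \cite{La}. If all $D_v>0$, it follows that $h(D):=h^1(\tX,\cO(-D))$ equals $h(Z,D)$ for a cycle $Z$ independent of the structure. As above, $p_g=h(E)+h^1(\cO_E)$.

For $l>0$ we have $\mathfrak h(l)=\mathfrak h(\max\{l,E\})$, so assume $l\ge E$. Let $r\ge 1$ be the number of branches of $C$. The long exact sequences of the inclusions of $\cO(-l)$ and $\cO(-E-\sum C_i)$ into $\cO(-E)$ give
\[ \mathfrak h(l)=1+\chi(\cO_{l-E}(-E))+h(E)-h(l),\qquad \delta(C)=r-1+h\big(E+\textstyle\sum C_i\big)-h(E).\qedhere \]
\end{proof}

\section{Deformations by regluing}

Let $p\in E_v$ be an ordinary point or a node. Choose coordinates $(x,y)$ centred at $p$, with $E_v=\{y=0\}$, such that all points of $E_v$ with $0<|x|\le1$ are ordinary. Let $\varphi$ be holomorphic near the circle $\{|x|=1,\ y=0\}$. Cut $\tX$ along $|x|=1$, and identify the point $(x,y)$ of the outer side with the point $(x,e^{\varphi}y)$ of the inner side. The result is again a structure on $\cT$, which we call the \emph{regluing by $\varphi$}. If $\varphi$ depends holomorphically on parameters, we obtain a family.

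Let $\cF$ be a line bundle on a cycle $Y$ and $c$ a unit near the circle. We write $\cF[c]$ for the line bundle whose sections consist of an outer part $\xi'$ and an inner part $\xi''$, both sections of $\cF$, with $\xi'=c\,\xi''$ near the circle.

Suppose that $y^m$ divides $\varphi$ and $Y_v\le m+1$. Then $e^\varphi y\equiv y$ modulo $y^{Y_v}$, so the regluing does not change the complex space $Y$. Near the circle $\cO(-D)$ is generated by $y^{D_v}$. Hence the regluing has the effect
\begin{equation}\label{eq:twist}
\cF=\cO_Y(-D)\quad\longmapsto\quad \cF[e^{D_v\varphi}].
\end{equation}
This also holds for fractional $D$, as one sees by taking a power.

\begin{lemma}\label{lem:twist}
Let $p\in E_v$ be ordinary, let $Y_v=m+1\ge1$, and let $\cF$ be a line bundle on $Y$.

(a) If $c=1+ty^m/x$, where $|t|<1$ in case $m=0$, then $|h^0(\cF[c])-h^0(\cF)|\le1$.

(b) Let $c_t=1+bty^m/x+O(t^2)$ with $b\ne0$. Suppose that $\xi\in H^0(\cF)$ and $\eta\in H^0(\omega_Y\otimes\cF^{-1})$ do not vanish at $p$. Then $h^0(\cF[c_t])<h^0(\cF)$ for small $t\neq0$.
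\end{lemma}

\begin{proof}
(a) Let $\cF^+$ be the sheaf of meromorphic sections which equals $\cF+(y^m/x)\cF$ on the disc and $\cF$ elsewhere. It contains $\cF$ and $\cF[c]$. Both quotients are generated by $y^m/x$, and they are annihilated by $(x,y)$ and $(x+ty^m,y)$ respectively. So both spaces of sections have codimension at most one in $H^0(\cF^+)$.

(b) Otherwise $h^0(\cF[c_t])$ is constant near $t=0$, and $\xi$ extends to a holomorphic family $(\xi'_t,\xi''_t)$. Differentiation at $t=0$ gives $\dot\xi'=\dot\xi''+by^m\xi/x$. Thus $\dot\xi'\eta$ is a meromorphic section of $\omega_Y$ whose only pole is $p$. If $\xi\eta=u\,y^{-m-1}dx\wedge dy$ near $p$, its residue is $\pm b\,u(0,0)\neq0$. This contradicts the residue theorem on $Y$.
\end{proof}

\section{The reduction lemma}

Let $(Z,D)$ be admissible. For cycles $0\le A\le B\le Z$ put $Y=B-A$ and $\cF_{A,B}=\cO_Y(-D-A)$. The pair $(Y,D+A)$ is again admissible. Since $\cF_{A,B}$ is a subsheaf of the quotient $\cO_B(-D)$ of $\cO_Z(-D)$, every structure satisfies
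\begin{equation}\label{eq:lower}
h(Z,D)\ \ge\ h^0(\cF_{A,B})-\chi(\cO_B(-D))\ =\ h^1(\cF_{A,B})-\chi(\cO_A(-D)).
\end{equation}
The cases $A=B$ give $h\ge q$, and for $(A,B)=(0,Z)$ equality holds. For a given structure, choose $(A,B)$ with equality and with $Y$ minimal. We call $\cF=\cF_{A,B}$ a \emph{core} of $(Z,D)$. This is a two-sided version of the cohomological cycle \cite{Re}.

\begin{lemma}\label{lem:core}
There is an integer $\kappa\ge1$, depending only on $\cT$, such that every core $\cF$, on the cycle $Y$, has the following properties.

(a) If another structure has table $h'$, and $\cF'$ is the sheaf on it defined by the same $A$ and $B$, then $h(Z,D)-h'(Z,D)\le h^0(\cF)-h^0(\cF')$.

(b) If $Y=0$, then $h(Z,D)=q(Z,D)$.

(c) If $Y\neq0$, then all $Y_v<\kappa$. Moreover, there are $\xi\in H^0(\cF)$ and $\eta\in H^0(\omega_Y\otimes\cF^{-1})$ such that $\xi\eta$ has fewer than $\kappa$ zeros on each component of $|Y|$.
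\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:lower}. For (c), let $E_v\subset|Y|$. If all sections of $\cF$ vanish on $E_v$, then $h^0(\cF_{A+E_v,B})=h^0(\cF)$. If all sections of $\omega_Y\otimes\cF^{-1}$ vanish on $E_v$, then $h^1(\cF_{A,B-E_v})=h^1(\cF)$ by Serre duality. Both contradict minimality.

So for general $\xi$ and $\eta$, the product restricts to a nonzero section of $\omega_Y|_{E_v}$ for every $E_v\subset|Y|$. Hence it has $(K+Y,E_v)\ge0$ zeros there, and $\chi(Y)\le0$. By negative definiteness only finitely many cycles satisfy $\chi(Y)\le0$. Take $\kappa$ larger than all the numbers $Y_v$ and $(K+Y,E_v)$ for these cycles.
\end{proof}

\section{Outline of the proofs}

Regluing by $ty^m/x$ can change a cohomology number by a large amount. However, if a core has thickness at most $m+1$ along $E_v$, the drop is at most one by Lemma \ref{lem:twist}(a). We therefore turn on the parameters in decreasing order of $m$. Once the higher orders are general, Lemma \ref{lem:twist}(b) excludes thicker cores for all admissible pairs at once. At the end the cores are reduced. We then make the gluing at the nodes general, which separates the components, and Clifford's theorem bounds the remaining steps.

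For Theorem B we adapt the regluing to a single core and use semicontinuity for the second entry. For Theorem C we write $M-p_g$ as the rank of a skew-symmetric form, and compute this rank from residues.

\section{The possible cohomology tables}

\subsection{Construction of the flag}
Choose pairwise disjoint coordinate discs on the curves $E_v$, and attach to each of them its own parameter $t$ and a regluing, as follows.
\begin{itemize}
\item For each $v$ and each $0\le m<\kappa$, take $\kappa$ discs at ordinary points of $E_v$, with $\varphi=ty^m/x$. These parameters have \emph{type} $(v,m)$.
\item For each node of $E$, take a disc on one of its two branches, with $\varphi=t$.
\end{itemize}
List first the types with $m\ge1$ in non-increasing order of $m$, then the node parameters, and finally the types $(v,0)$. Performing all the regluings gives a family over a small polydisc $T$. Let $T_j\subset T$ be the subspace on which all but the first $j$ parameters vanish.

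\begin{lemma}\label{lem:thin}
Suppose that all parameters of type $(v,m)$ are among the first $j$. Then at a general point of $T_j$ no core has $Y_v=m+1$.
\end{lemma}

\begin{proof}
Let $\cF$ be such a core. By Lemma \ref{lem:core}(c), $\xi\eta$ is nonzero at one of the $\kappa$ points of type $(v,m)$. Increase the corresponding parameter by a small $t\ne0$. We stay in $T_j$, and by \eqref{eq:twist} the sheaf $\cF$ becomes $\cF[\exp(bty^m/x)]$ with $b=D_v+A_v>0$. By Lemma \ref{lem:twist}(b), $h^0(\cF)$ drops, and so does the entry $h^1(\cF)$ of the table. This is impossible at a general point.
\end{proof}

\subsection{Proof of the upper bound in Theorem A}
At a general point of $T_N$ every core has $Y=0$ by Lemma \ref{lem:thin}. Hence $h_N=q$. Semicontinuity gives $h_{j-1}\ge h_j$.

Fix $j$, and choose a general point $\tau'\in T_j$ whose projection $\tau\in T_{j-1}$ is general. Let $(Z,D)$ be admissible, let $\cF$ be a core at $\tau$, and let $\cF'$ be the corresponding sheaf at $\tau'$. By Lemma \ref{lem:core}(a) it suffices to show that $h^0(\cF)-h^0(\cF')\le\sigma$. There are three cases for the $j$-th parameter.

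\emph{Type $(v,m)$ with $m\ge1$.} Lemma \ref{lem:thin} gives $Y_v\le m+1$. By \eqref{eq:twist}, $\cF'=\cF$ if $Y_v\le m$, and $\cF'=\cF[1+bty^m/x]$ if $Y_v=m+1$. Now apply Lemma \ref{lem:twist}(a).

\emph{A node parameter.} By Lemma \ref{lem:thin}, $Y$ is reduced. If the node is not a singular point of $Y$, then $\cF'\cong\cF$. Otherwise the identification of the fibres of $\cF$ on the two branches is multiplied by $e^{bt}$, with $b>0$. Both spaces of sections then have codimension at most one in the space of sections on the partial normalization of $Y$ at this node.

\emph{Type $(v,0)$.} Again $Y$ is reduced. Let $\mathcal N$ be its set of nodes and put $V=\bigoplus_w H^0(\cF|_{E_w})$, summed over the components of $Y$. Then $H^0(\cF)\subset V$ is defined by equations $e'_\nu=\lambda_\nu e''_\nu$ for $\nu\in\mathcal N$, where $e'_\nu,e''_\nu$ are the evaluations on the two branches. For $S\subset\mathcal N$, the subspace on which both evaluations vanish at all $\nu\in S$ is
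\[ V_S=\bigoplus_wH^0\big(\cF|_{E_w}(-S\cap E_w)\big). \]
For any constants $\lambda_\nu$ we have
\begin{equation}\label{eq:rado}
h^0(\cF)\ge\max_{S\subset\mathcal N}\ \{\dim V_S-|\mathcal N\setminus S|\}.
\end{equation}

For general constants equality holds. This is a case of Rado's transversal theorem, valid for any vector space with pairs of functionals, and it follows by induction on $|\mathcal N|$. Indeed, let $V'$ be the solution space of all equations but the one at $\nu$. For general $\lambda_\nu$ the last equation leaves dimension $\max\{\dim V'-1,\ \dim (V'\cap V_{\{\nu\}})\}$, and the induction hypothesis applies to $V$ and to $V_{\{\nu\}}$.

The node parameters are free on $T_{j-1}$. They move $(\lambda_\nu)$ through an open set without changing the right side of \eqref{eq:rado}. So at $\tau$ equality holds for some $S$. Apply \eqref{eq:rado} at $\tau'$ with the same $S$. Only the summand $w=v$ of $V_S$ changes, and the degree of its line bundle stays the same. On a curve of genus $g_v$, Clifford's theorem gives
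\[ 0\le h^0(\cM)-\max\{0,\chi(\cM)\}=\min\{h^0(\cM),h^1(\cM)\}\le\lceil g_v/2\rceil \]
for every line bundle $\cM$. Hence $h^0(\cF)-h^0(\cF')\le\lceil g_v/2\rceil\le\sigma$. \qed

\subsection{Proof of optimality}
Let $v$ have genus $g\ge3$, self-intersection $-e$, and arrows $C_1,C_2$. Take for $E_v$ a hyperelliptic curve with simple Jacobian. Such curves exist in every genus \cite{Za}. Let $P_1\ne P_2$ be Weierstrass points. By plumbing line bundles we obtain $\tX$ with $C_i\cap E_v=P_i$ and $\cO_{E_v}(-E_v)=\cO(eP_1)$.

In any deformation of $\tX$ consider the line bundles
\[ \cM=\cO_{E_v}\big(-E_v-(e-g+1)C_1\big),\qquad \epsilon_1=\cO_{E_v}(-E_v-eC_1),\qquad \epsilon_2=\cO_{E_v}(2C_2-2C_1), \]
of degrees $g-1$, $0$ and $0$. For $i\ge0$ and $k=1,2$, the number $h^0(\cM\otimes\epsilon_k^i)=h^1(\cM\otimes\epsilon_k^i)$ is an entry of the table, with $q=0$. Wherever both $\epsilon_k$ are trivial, we have $2P_1\sim2P_2$, so these entries equal $h^0((g-1)P_1)=\lceil g/2\rceil$.

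Let $\{0\}=T_0\subset\dots\subset T_N$ be irreducible, with all steps smaller than $\lceil g/2\rceil$. We show by induction that both $\epsilon_k$ are trivial on $T_j$, so that $h_N\ne q$. This is true on $T_0$. If it is true on $T_{j-1}$, then all $\cM\otimes\epsilon_k^i$ are effective at every point of $T_j$.

Suppose that $\epsilon_k$ is not identically trivial on $T_j$. Then there are points $t_\nu\to0$ with $\epsilon_k(t_\nu)=\exp(u_\nu)$ in the relative Jacobian, where $0\ne u_\nu\to0$. We may assume that $u_\nu/|u_\nu|\to u$. For real $r\ge0$ take $i=\lfloor r/|u_\nu|\rfloor$ and pass to the limit. It follows that $\cM\otimes\exp(ru)$ is effective on the central curve. The Zariski closure of $\{\exp(ru):r\ge0\}$ is a subgroup of positive dimension, hence the whole Jacobian. So every line bundle of degree $g-1$ is effective, which is absurd. \qed

\begin{cor}\label{cor:lip}
Assume that all vertices have genus at most $2$. Let $\Phi$ be a function from tables to $\Z^r$, each coordinate of which differs by at most one at $h$ and $h'$ whenever $0\le h-h'\le1$. Then any two values of $\Phi$ are joined by a sequence of values in which each coordinate changes by at most one at each step. For $r=1$ the values form an interval.

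This applies to any finite list of the invariants in Lemma \ref{lem:inv}. For rational homology sphere links the list may also contain the dimensions of the images of the Abel maps $c^{l'}(Z)$, where $Z\ge E$ and $l'\in L'$ is nef.
\end{cor}

\begin{proof}
Theorem A joins every value to $\Phi(q)$. Entries, differences of two entries, and minima of such expressions shifted by constants all satisfy the hypothesis. By \cite{NN2},
\[ \dim{\rm Im}\,c^{l'}(Z)=\min_{0\le Z_1\le Z}\{(l',Z_1)+h^1(\cO_Z)-h^1(\cO_{Z_1})\}.\qedhere \]
\end{proof}

\section{The possible values of Hilbert functions and delta invariants}

\begin{lemma}\label{lem:one}
Let $\cT$ be arbitrary and let $P,P'$ be admissible. If a structure has $h(P)>q(P)$, then there is a structure whose table $h'$ satisfies $h'(P)=h(P)-1$ and $h'(P')\le h(P')$.
\end{lemma}

\begin{proof}
A core $\cF$ of $P=(Z,D)$ has $Y\neq0$. Choose an ordinary point $p\in E_v\subset|Y|$ at which $\xi\eta$ does not vanish. Put $m=Y_v-1$ and $b=D_v+A_v$, and reglue by
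\[ \varphi=b^{-1}\log(1+ty^m/x) \]
with small $t\neq0$. Then $\cF$ becomes $\cF[1+ty^m/x]$, so $h^0(\cF)$ drops by exactly one by Lemma \ref{lem:twist}. By semicontinuity, neither $h(P')$ nor any of the finitely many numbers $h^0(\cF_{A,B})$ attached to $P$ increases. By Lemma \ref{lem:core}(a), $h(P)$ drops by $0$ or $1$. In the first case repeat the construction. The sum $\sum_{A,B}h^0(\cF_{A,B})$ decreases each time, so eventually the second case occurs.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $d=h(P)-h(P')$ and $d_0=q(P)-q(P')$. It suffices to show that, for any structure, every integer between its value $d$ and $d_0$ is attained. Exchanging $P$ and $P'$ if necessary, assume $d\ge d_0$. Apply Lemma \ref{lem:one} repeatedly until $h(P)=q(P)$. At each step the difference decreases by at most one, although it may increase. At the end it equals $q(P)-h(P')\le d_0$. So it passes through every integer of $[d_0,d]$. The special cases follow from Lemma \ref{lem:inv}.
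\end{proof}

\section{The possible geometric genera of Gorenstein singularities}

We prove Theorem C. Let $R=\C[x,y,z]/(x^2-y^5-z^n)$, graded by $\deg(x,y,z)=(5n,2n,10)$. Consider any structure on the minimal good resolution graph of this singularity, which is star-shaped with three legs. Contracting the legs gives a surface $X'$ with three cyclic quotient points on the central curve $F\cong\mathbb P^1$, and $p_g=h^1(\cO_{X'})$.

We use the following fact from \cite[\S6]{TW}. The sheaf of graded algebras $\bigoplus_{d\ge0}\cO_{X'}(-dF)/\cO_{X'}(-(d+1)F)$ is $\bigoplus_{d\ge0}\cO_F(\lfloor d\Delta\rfloor)$, where $\Delta$ is the $\mathbb Q$-divisor of Pinkham \cite{Pi}. Three points on $\mathbb P^1$ have no moduli, so this sheaf is the same as for $R$.

\subsection{A description of $H^1$}
At the quotient point $P$ of order $n$ choose orbifold coordinates $(\zeta,\rho)$, with $F=\{\rho=0\}$ and $\mu_n$ acting with weights $(-10,1)$. Put $z=\zeta\rho^{10}$ and $w=\rho^n$. After rescaling the coordinates, the elements $z,y,x$ of $R$ correspond to the forms $z$, $w^2$, $w^5(1+\zeta^n)^{1/2}$. Let
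\[ \cK=\C((\zeta))[[\rho]]^{\mu_n}\ \supset\ \cK_+=\C[[\zeta,\rho]]^{\mu_n}. \]
The monomials of $\cK$ are the $z^iw^j$, $i,j\in\Z$, of \emph{degree} $10i+nj\ge0$. Those of $\cK_+$ have $i\ge0$, and we call the others \emph{polar}.

Let $\cU\subset\cK$ be the ring of formal functions along the affine curve $F\setminus P$. Its associated graded ring is $R[1/z]_{\ge0}$. Computing cohomology on the thickenings of $F$ by principal parts at $P$, we get
\[ p_g=\dim\cK/(\cU+\cK_+). \]

Choose lifts $\hat z,\hat y,\hat x\in\cU$ of $z,y,x$. For $j\in\{0,2,4,5,6,\dots\}$ and $10i+nj\ge0$, let $e_{ij}$ be $\hat z^i\hat y^{j/2}$ or $\hat z^i\hat y^{(j-5)/2}\hat x$, according to the parity of $j$. Away from $P$ the function $\hat z$ vanishes only along $F$, so the $e_{ij}$ lie in $\cU$. They form a topological basis. If monomials are ordered by degree and then by the exponent of $z$, the initial monomial of $e_{ij}$ is $z^iw^j$.

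The polar monomials which are not initial are
\[ w/z^r\quad(1\le r\le n/10),\qquad w^3/z^r\quad(1\le r\le 3n/10). \]
They span a space $\cG$ of dimension $M$. Let $\cU_-$ be the closed span of the $e_{ij}$ with $i<0$. Successive subtraction of initial terms gives $\cK=\cK_+\oplus\cU_-\oplus\cG$. Let $\theta$ be the projection to $\cG$. It vanishes in degrees above $3n-10$.

The initial monomials with $i\ge0$ and degree at most $3n-10$ form the set $\cB$ of all $z^{r-1}w^2$ and $z^{r-1}$, with $r$ in the two respective ranges above. For $b=z^iw^j\in\cB$ let $f_b$ be $e_{ij}$ minus its component in $\cU_-$, and let $V$ be the span of the $f_b$. Then $p_g=M-\rank\theta|_V$.

\subsection{The skew form}
From now on $X$ is Gorenstein. A nowhere vanishing $2$-form on the smooth part of $X$ has the same pole order along $F$ as $dz\wedge dy/x$, since this order is determined by the graph. So near $P$ we can write it as $\Omega=\varepsilon\,w^{-4}dz\wedge dw$, where $\varepsilon\in\cK_+$ has constant term $1$. Let $\res(f)$ be the coefficient of $w^3/z$ in $\varepsilon f$. It vanishes on $\cK_+$. It also vanishes on $\cU$, by the residue theorem for $f\Omega$ on a thickening of $F$.

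In the spirit of Mumford's argument for theta characteristics \cite{Mu}, define on $V$
\[ \Pi(f,f')=\res\big(\theta f\cdot(f'-\tfrac12\theta f')\big). \]
Since $(f-\theta f)(f'-\theta f')\in\cK_+$ and $ff'\in\cU$, this form is skew-symmetric. Moreover, $f_b-\frac12\theta f_b$ equals $b$ plus terms of higher degree, and the elements of $\cB$ have distinct degrees. So the residue pairing of these elements with the monomials of $\cG$ is triangular with unit diagonal. Therefore
\begin{equation}\label{eq:rank}
p_g=M-\rank\Pi.
\end{equation}

\subsection{A normal form}
We can choose the lifts and the formal coordinates so that $\hat z-z$ and $\hat y-w^2$ lie in $\cG$. Proceed by induction on $d\ge1$, treating their terms of degree $10+d$ and $2n+d$. Reduce the polar parts to $\cG$ by subtracting elements of $\cU_-$. Then absorb the regular parts by equivariant substitutions $\rho\mapsto\rho(1+\rho^d\phi_1(\zeta))$ and $\zeta\mapsto\zeta+\rho^d\phi_2(\zeta)$. Lower terms are not affected, so the process converges. Afterwards choose $\hat x\in\cK_+$, which is possible because $5n>3n-10$. Thus
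\[ \hat z=z(1+\alpha+\beta),\qquad\hat y=w^2(1+\gamma),\qquad \hat x/w^5\in\cK_+. \]
Here $\alpha$ is a combination of monomials $w/z^r$ with $r\ge2$, $\beta$ of monomials $w^3/z^r$ with $r\ge2$, and $\gamma$ of monomials $w/z^r$ with $r\ge1$. All of them have positive degree.

Let $s+1$ be the largest $r$ occurring in $\alpha$, and put $s=0$ if $\alpha=0$. In both cases $10(s+1)<n$, that is, $s<\lfloor n/10\rfloor$.

\begin{lemma}\label{lem:rank}
$\rank\Pi=2\lfloor(3s+1)/2\rfloor$.
\end{lemma}

\begin{proof}
Give $z$ \emph{weight} $1$ and $w$ weight $s+1$. Put $\psi=w/z^{s+1}$ and $k=3s+2$, so that $w^3/z=z^k\psi^3$ has weight $k$. Since $10(s+1)<n$, every nonconstant monomial of $\cK_+$ has positive weight. The monomials of $\alpha$ have weight at least $0$.

The same holds for $\beta$ and $\gamma$. Indeed, let $w^3/z^r$ be the monomial of $\beta$ with the largest $r$. Since $\res(\hat z^{r-1})=0$, it has coefficient zero in $(1+\alpha+\beta)^{r-1}\varepsilon$. For degree reasons, the products involving $\beta$ contribute just $r-1$ times its coefficient in $\beta$. So it also occurs in $(1+\alpha)^{r-1}\varepsilon$, and its weight is at least $0$. For $\gamma$ argue in the same way with $\res(\hat z^{r-1}\hat y)=0$.

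Consequently no monomial of $e_{ij}$ has smaller weight than $z^iw^j$, and no monomial of $f_b$ has smaller weight than $b$. Hence $\Pi(f_b,f_{b'})=0$ if the weights of $b$ and $b'$ add up to more than $k$.

The element $f_1=1$ lies in the kernel of $\Pi$. Deleting the rows and columns of $z,\dots,z^s$ lowers the rank by at most $2s$. What remains is supported on the $s+1$ monomials $z^{s+1},\dots,z^{2s+1}$, since all the others have weight at least $2s+2$. By skew-symmetry,
\[ \rank\Pi\le 2s+2\lfloor(s+1)/2\rfloor=2\lfloor(3s+1)/2\rfloor. \]

For the opposite inequality let $s\ge1$. Modulo terms of positive weight,
\[ \hat z/z\equiv1+\alpha_0\psi+\beta_0\psi^3,\qquad\hat y/w^2\equiv1+\gamma_0\psi,\qquad\varepsilon\equiv1, \]
with $\alpha_0\neq0$. The equations $\res(\hat z^k)=\res(\hat z^s\hat y)=0$ give
\[ k\beta_0=-\tbinom k3\alpha_0^3,\qquad\gamma_0=-s\alpha_0. \]

If $1\le i\le s$, the part of $\theta f_{z^i}$ of weight $i$ begins with $i\alpha_0z^i\psi$. Hence $\Pi(f_{z^i},f_{z^{s-i}w^2})=i\alpha_0\ne0$.

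If $s<i\le2s+1$, then $z^i\psi$ is regular and $z^i\psi^2$ is polar. The latter is removed from $\hat z^i$ by subtracting $\binom i2\alpha_0^2\,\hat z^{i-2s-2}\hat y$. So the part of $\theta f_{z^i}$ of weight $i$ is $c_iz^i\psi^3$, where
\[ c_i=i\beta_0+\tbinom i3\alpha_0^3-\tbinom i2(i-k)\alpha_0^3=-\tfrac16\,i(k-i)(k-2i)\,\alpha_0^3. \]
Thus $\Pi(f_{z^i},f_{z^{k-i}})=c_i$, which is nonzero unless $2i=k$.

These nonzero pairings involve exactly one monomial of $\cB$ of each weight in $\{1,\dots,k-1\}\setminus\{k/2\}$. Ordered by weight, they give an anti-triangular submatrix of $\Pi$ with nonzero anti-diagonal. Its size is $2\lfloor(k-1)/2\rfloor=2\lfloor(3s+1)/2\rfloor$.
\end{proof}

\subsection{Proof of Theorem C}
By \eqref{eq:rank} and Lemma \ref{lem:rank}, only the stated values can occur. The hypersurface itself has $s=0$.

Let $1\le s<\lfloor n/10\rfloor$. On the resolution of the hypersurface, consider the Hamiltonian vector field of $z^{-s}y^{-1}$ with respect to $\Omega=dz\wedge dy/x$. It is homogeneous of degree $d=n-10(s+1)>0$. So near a small circle around $P$ in $F$ it is holomorphic, and its flow is the identity on $F$ and on the normal bundle. Cut along this circle and reglue by the time-one flow. The graph is unchanged. The flow preserves $\Omega$, so the new singularity has a nowhere vanishing $2$-form on its smooth part and is Gorenstein.

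The vector field sends $z$ to $\pm xz^{-s}y^{-2}=\pm z^{-s}w(1+\zeta^n)^{1/2}$. Take the outer functions $z$ and $y$ as lifts. In the inner coordinates, $\hat z/z-1$ and $\hat y/w^2-1$ have no terms of degree below $d$, and the polar part of $\hat z$ in degree $10+d$ is $\pm w/z^s\in\cG$. Passing to the normal form does not change this term. So the term of $\alpha$ of lowest degree is $\pm w/z^{s+1}$, and the singularity has the prescribed invariant $s$. \qed

\end{document}
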